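\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hartogs figures and the Fredholm index]
{A Hartogs figure approach to the Fredholm index of commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Douglas and Fillmore showed that the index of a single operator can be prescribed freely on the bounded components of the complement of any compact planar set. We show that in three or more variables the index is subject to a Levi convexity condition. If the $k$-th generic Koszul Betti number of a commuting $n$-tuple jumps across a hypersurface, then along a dense open subset one side is $\min(k,n-k)$-pseudoconvex, and this order is sharp. The tuple may act on any Banach space, and the hypersurface need not be differentiable. Consequently, for $n\geq 3$ the index cannot jump across any piece of a generic $C^1$ hypersurface. Further, we give an explicit real algebraic sphere in $\C^n$ none of whose nonzero odd K-homology classes comes from a Hilbert module, even approximately. Finally, sharpness is obtained from essentially normal Bergman modules of harmonic fields.
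\end{abstract}
\maketitle

\section{Introduction}

One purpose of the conjectures of Arveson \cite{Ar} and Douglas \cite{Do} was to realize odd K-homology classes by Hilbert modules over $\C[z_1,\dots,z_n]$, that is, by operators which commute exactly. Guo and Wang \cite{GW} obtained such classes from homogeneous principal ideals, and Douglas and Wang \cite{DW} from all principal polynomial submodules of the Bergman space $L^2_a(\mathbb B_n)$. The essential normality conjecture has now been proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1,DFT2}. All of these classes live on the boundary of the ball. This leaves the question of how far the construction can reach: given a compact set $X\subset\C^n$, which classes in $K_1(X)$ come from Hilbert modules?

The most basic case is the fundamental class of the boundary of a bounded domain $\Omega$. Even without essential normality, one can ask whether some commuting tuple has essential spectrum $\partial\Omega$ and nonzero index on $\Omega$. For $n=1$ the answer is always yes \cite{BDF1}. For tuples that commute only modulo the compact operators, the question is purely topological \cite{BDF2}. For commuting tuples there is one restriction in the literature known to us: off the essential spectrum the Koszul homology sheaves are coherent, so the index class is analytic (Levy \cite{Le}; see also \cite{EP}). This says nothing about the fundamental class, which is the boundary of the Dolbeault class of $\Omega$ \cite{BDT}.

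In this paper we find a second restriction, which concerns the shape of the essential spectrum. Let $T$ be a commuting $n$-tuple and $U$ a connected open set on which $T-z$ is Fredholm. Write $b_k(U)$ for the dimension of the $k$-th Koszul homology of $T-z$ at a generic point of $U$.

\begin{thm*}
Let $T$ be a commuting $n$-tuple on a Banach space, $n\geq2$. Let $\Sigma$ be a locally flat topological hypersurface which divides an open subset of $\C^n$ into two sides $U_0$ and $U_1$, on both of which $T-z$ is Fredholm. If $b_k(U_0)\neq b_k(U_1)$, then near each point of a dense open subset of $\Sigma$ one of the two sides is $\min(k,n-k)$-pseudoconvex. This order cannot be lowered, even for essentially normal tuples on Hilbert space.
\end{thm*}

Here $q$-pseudoconvexity is defined by Hartogs figures. For a $C^2$ boundary it means that the Levi form has at most $q$ negative eigenvalues. A jump of the index therefore forces $\lfloor n/2\rfloor$-pseudoconvexity. This condition is empty for $n\le 2$, but for $n\geq3$ a generic $C^1$ hypersurface violates it everywhere, from both sides.

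There are also global obstructions for smooth boundaries, and they are stable under perturbation. For example, the Toeplitz operators on $L^2_a(\mathbb B_3)$ with symbols
\begin{equation}\label{eq:triple}
z_1,\qquad z_2,\qquad \bigl(1+16(|z_1|^2+|z_2|^2)^2\bigr)z_3
\end{equation}
represent, up to sign, the fundamental class of a smooth $5$-sphere in $\C^3$. We show that this triple is not a norm limit of compact perturbations of commuting triples.

Pseudoconvexity is familiar in spectral theory from S{\l}odkowski's theorem on the spectra of holomorphic families \cite{Sl1}. That theorem concerns the set where a family is invertible, whereas we compare two components of the Fredholm set. Our argument is as follows. Koszul cycles in the upper half of the degrees extend from a Hartogs figure to its hull, even through the essential spectrum, and cocycles do so in the lower half. If the hull of a figure on one side contains the hull of a figure on the other side, the extended cycles can be counted from both sides.

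The difficulty is to produce enough cycles. Siu's extension theorem \cite{Siu1} controls the homology sheaves only up to errors supported on analytic subsets of the figure, and these subsets need not lie in any hypersurface of the hull. We therefore work with sequences of holomorphic functions of exponential growth, taken modulo sequences that decay faster than every exponential. Such sequences still satisfy the Hartogs theorem, and a dimension count shows that they supply a global equation for every such subset.

In Section 2 we state the comparison of Betti numbers and deduce the main result and the examples. The comparison is proved in Section 3. In Section 4 we construct the modules that prove sharpness, and discuss K-homology and some remaining questions.

\section{Main Result}

Throughout, $n\geq 2$. A \emph{holomorphic complex of length $\ell$} on an open set $W\subset\C^n$ is a complex of Banach spaces
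$$K(z):\quad 0\longrightarrow E_\ell\xrightarrow{\ d_\ell(z)\ }E_{\ell-1}\longrightarrow\cdots\xrightarrow{\ d_1(z)\ }E_0\longrightarrow0$$
whose differentials are bounded and depend holomorphically on $z\in W$. The Koszul complex of $T-z$ is the example of interest, with $\ell=n$ and $W=\C^n$. Let $F(K)$ be the set where all the spaces $H_k(K(z))$ are finite dimensional. For the Koszul complex this is the complement of the essential Taylor spectrum $\sigma_e(T)$. Let $\cH_k$ be the $k$-th homology sheaf of the complex of sheaves $\cO(E_j)$.

We use the following standard facts \cite{Le}, \cite[Section 9.4]{EP}. The set $F(K)$ is open. Near each of its points there are a holomorphic complex $L$ of finite dimensional spaces and a holomorphic morphism $L\to K$ which induces isomorphisms on the homology at each point and on the homology sheaves. Hence $\cH_k$ is coherent on $F(K)$. On each component of $F(K)$, its rank equals $\dim H_k(K(z))$ outside a proper analytic subset. We denote this rank by $b_k(G)$, where $G$ is any nonempty connected subset of the component. The index there is $\sum_k(-1)^kb_k(G)$. The dual complex $K^*$, with $E_j^*$ in degree $\ell-j$, has the same Fredholm set, and its $k$-th Betti number is $b_{\ell-k}$.

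Let $\Delta$ be the open unit disk, and let $\partial\Delta^p$ be the full topological boundary of the polydisk.

\begin{defi}
Let $1\le p\le n-1$, let $Q\subset\C^{n-p}$ be compact and convex, and let $w_0\in Q$. The pair
$$G=(\partial\Delta^p\times Q)\cup(\bar\Delta^p\times\{w_0\}),\qquad P=\bar\Delta^p\times Q,$$
or its image under a biholomorphic map defined near $P$, is called a Hartogs figure of order $p$. An open set $U$ is $q$-pseudoconvex if $G\subset U$ implies $P\subset U$ for every Hartogs figure of order $q+1$.
\end{defi}

For $q=0$ this is ordinary pseudoconvexity, and for $q\geq n-1$ it is no condition. See \cite{Sl2} for the general theory. We need two elementary observations.
\begin{enumerate}
\item[(i)] If $G$ lies in a ball, so does $P$, by the maximum principle. Hence $q$-pseudoconvexity is preserved by intersection with a ball.
\item[(ii)] If $G$ lies in an open set $U$, then slightly enlarging $\Delta$ and $Q$ gives a figure $(G',P')$ with $G'\subset U$. The interior of $P'$ is connected, contains $P$ and meets $G'$.
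\end{enumerate}

Everything in this section follows from the next proposition. Note that $K$ is not assumed to be Fredholm on $P_0$ or on $P_1$.

\begin{prop}\label{key}
Let $K$ be a holomorphic complex of length $\ell$ on $W$. Let $(G_0,P_0)$ and $(G_1,P_1)$ be Hartogs figures of order $p$ such that
$$P_1\subset P_0\subset W,\qquad G_0\cup G_1\subset F(K).$$
Suppose that some path in $P_0\cap F(K)$ joins $G_0$ to $P_1$. Then
$$b_k(G_0)\leq b_k(G_1)\qquad\text{whenever }\min(k,\ell-k)<p.$$
\end{prop}

The proof occupies Section 3. To apply the proposition we need the usual way of producing figures from the Levi form.

\begin{lem}\label{levi}
Let $\rho$ be a real $C^2$ function near $x$, with $\rho(x)=0$ and $d\rho(x)\neq0$. Suppose that its Levi form has at least $p\geq 1$ positive eigenvalues on the complex tangent space at $x$. Then every neighborhood of $x$ contains a Hartogs figure of order $p$ such that $G\subset\{\rho>0\}$ and $P$ meets $\{\rho<0\}$.
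\end{lem}
\begin{proof}
In suitable holomorphic coordinates centered at $x$ we have $\rho=\re z_n+L(z)+o(|z|^2)$, where the Hermitian form $L$ is positive definite on $\C^p\times\{0\}$. For small $r$, the function $\rho$ is positive on $(r\bar\Delta)^p\times\{0\}$ except at the origin, and near this set it increases strictly with $\re z_n$. Use this polydisk, together with $Q=\{(0,\dots,0,t):-\delta\le t\le\delta\}$ and $w_0=(0,\dots,0,\delta)$ for small $\delta>0$.
\end{proof}

We call a relatively closed set $\Sigma\subset W$ a \emph{wall} if $W\setminus\Sigma$ has two components $U_0,U_1$, and each point of $\Sigma$ has arbitrarily small open neighborhoods that meet each $U_i$ in a nonempty connected set. Graphs of continuous functions are walls, as are all locally flat hypersurfaces with two sides $U_0,U_1$.

\begin{thm}\label{main}
Let $K$ be a holomorphic complex of length $\ell$ on $W$ which is Fredholm off a wall $\Sigma$. Suppose that $b_k(U_0)\neq b_k(U_1)$, and put $q=\min(k,\ell-k)$. Then each point of a dense open subset of $\Sigma$ is the center of a ball $B\subset W$ such that $B\cap U_0$ or $B\cap U_1$ is $q$-pseudoconvex.
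\end{thm}
\begin{proof}
We may assume that $q\le n-2$ and $b_k(U_0)>b_k(U_1)$. The set of points in question is open in $\Sigma$ by (i). Suppose that it misses a ball $B\subset W$ centered on $\Sigma$.

Since $B\cap U_0$ is not $q$-pseudoconvex, there is a figure of order $q+1$ with $G_0\subset B\cap U_0$ and $P_0\not\subset U_0$. By (i) and (ii) we may assume that $P_0\subset B$, and that the interior of $P_0$ contains a path from $G_0$ to $\Sigma$. Stop this path at its first point $x\in\Sigma$.

Choose a neighborhood $N\subset P_0$ of $x$ with $N\cap U_0$ connected, and a ball $B'\subset N$ centered at $x$. The set $B'\cap U_1$ is not $q$-pseudoconvex. As before, there is a figure of order $q+1$ with $G_1\subset B'\cap U_1$ and $P_1\subset B'$, such that the interior of $P_1$ meets $\Sigma$. Then $P_1$ meets $N\cap U_0$. Our path enters $N\cap U_0$ before reaching $x$, and from there it can be continued to $P_1$ within $N\cap U_0$. Proposition \ref{key} gives $b_k(U_0)\le b_k(U_1)$, a contradiction.
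\end{proof}

For $\ell=n$ this is the theorem of the introduction, apart from sharpness, which is Corollary \ref{sharp}.

\begin{cor}\label{generic}
Let $n\geq3$, and let $M$ be a closed connected smooth manifold of dimension $2n-1$. For all $f$ in a dense $G_\delta$ subset of the $C^1$ embeddings $M\to\C^n$, the hypersurface $\Sigma=f(M)$ has the following property. If $T$ is a commuting $n$-tuple on a Banach space, and $\sigma_e(T)$ is contained in $\Sigma$ near a point $x\in\Sigma$, then all the numbers $b_k$, and hence the index, agree on the two sides of $\Sigma$ near $x$.
\end{cor}
\begin{proof}
Fix a nonempty set $O$ from a countable base of $M$, an integer $j\geq1$, an order $p\le n-1$, and a choice of side (bounded or unbounded). Consider the embeddings $f$ that admit a figure of order $p$ such that $G$ lies on the chosen side, $P$ meets the other side, and $P$ lies in the ball of radius $1/j$ about $f(a)$ for some $a\in O$.

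This set of embeddings is open. It is also dense. Indeed, a smooth hypersurface is locally a graph $t=u(y)$ over its tangent plane at $f(a)$. Add $\pm C|y|^2\chi(y/\delta)$ to $u$, where $\chi$ is a cutoff function equal to $1$ near $0$. For large $C$ the Levi form at $f(a)$ becomes definite, with the sign we choose, and Lemma \ref{levi} applies. The perturbation has $C^1$ norm $O(C\delta)$, which tends to $0$ with $\delta$.

For $f$ in the intersection of these countably many sets, neither side of $\Sigma$ is $q$-pseudoconvex near any point, for any $q\le n-2$. Since $\min(k,n-k)\le n-2$, the result follows from Theorem \ref{main}.
\end{proof}

We now turn to the global obstruction. Let $n\geq3$ and $p=\lfloor n/2\rfloor+1$, so that $p\le n-1$. Write $z=(\zeta,w)\in\C^p\times\C^{n-p}$, and define a diffeomorphism of $\C^n$ by
$$\Phi(\zeta,w)=\bigl(\zeta,\ (1+4p^2|\zeta|^4)\,w\bigr).$$
The image of the unit ball is the complete Reinhardt domain
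\begin{equation}\label{eq:omega}
\Omega_n=\{|w|^2<h(|\zeta|^2)\},\qquad h(s)=(1-s)(1+4p^2s^2)^2 .
\end{equation}
We call a Hilbert space tuple, commuting or not, \emph{essentially normal} if its entries are commuting normal elements in the Calkin algebra.

\begin{thm}\label{example}
For $n\geq 3$ there is $\varepsilon>0$ with the following properties.

(1) If $S$ is a commuting $n$-tuple on a Banach space and $\dist(z,\partial\Omega_n)<\varepsilon$ for all $z\in\sigma_e(S)$, then $S$ is Fredholm of index zero. No commuting tuple has spectrum $\overline{\Omega}_n$ and essential spectrum $\partial\Omega_n$.

(2) Let $T$ be an essentially normal $n$-tuple with essential spectrum $\partial\Omega_n$ and nonzero index, for example the Toeplitz tuple $(T_{\Phi_1},\dots,T_{\Phi_n})$ on $L_a^2(\mathbb B_n)$. Then every commuting tuple $S$ on the same space satisfies
$$\sum_{j=1}^n\|S_j-T_j\|_{e}\geq\varepsilon,$$
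where $\|\cdot\|_e$ is the essential norm.
\end{thm}
\begin{proof}
(1) Let $(G_0,P_0)$ be the figure formed from the polydisk of radius $(2p)^{-1/2}$ in $\C^p$, the ball $Q=\{|w|\le 5/4\}$ and $w_0=0$. On the boundary of the polydisk we have $1/(2p)\le|\zeta|^2\le1/2$, so $h(|\zeta|^2)\geq2$. Hence $0\in G_0\subset\Omega_n$.

A point $x=(0,w)$ with $|w|=1$ lies on $\partial\Omega_n$ and in the interior of $P_0$. The defining function is
$$|w|^2-h(|\zeta|^2)=|z|^2-1+O(|\zeta|^4),$$
so its Levi form at $x$ is positive definite. Lemma \ref{levi} gives a figure of order $p$ with $P_1\subset P_0$, $G_1\cap\overline\Omega_n=\emptyset$ and $P_1\cap\Omega_n\neq\emptyset$.

Let $Y$ be the union of $G_0$, $G_1$, a segment from $0$ to a point of $P_1\cap\Omega_n$, and a curve from $G_1$ to infinity outside $\overline\Omega_n$. The segment lies in $P_0\cap\Omega_n$. Put $\varepsilon=\dist(Y,\partial\Omega_n)>0$.

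Suppose that $\sigma_e(S)\cap Y=\emptyset$. The Koszul complex is exact near infinity, so $b_k(G_1)=0$ for all $k$. Since $\min(k,n-k)<p$ for all $k$, Proposition \ref{key} gives $b_k(G_0)=0$ for all $k$. Thus $\ind S=0$, and $S-z$ is invertible in Taylor's sense for generic $z$ near $0$. This proves both assertions.

(2) For any tuple $A$ on a Hilbert space, let $D(A)$ be the part of $d+d^*$ that maps even degrees to odd degrees, where $d$ is given by the formula for the Koszul differential. When $A$ is commuting or essentially normal, $A$ is Fredholm exactly when $D(A)$ is, and $\ind A=\ind D(A)$; see \cite{Cu}. The map $D$ is additive, and $\|D(A)\|_e\le\sum_j\|A_j\|_e$.

Modulo compact operators, both $D(T-z)^*D(T-z)$ and $D(T-z)D(T-z)^*$ are direct sums of copies of $\sum_j(T_j-z_j)^*(T_j-z_j)$. For $z\in Y$ this element is at least $\varepsilon^2$. So if the asserted inequality failed, $S-z$ would be Fredholm for all $z\in Y$, with $\ind S=\ind T\neq0$. This contradicts the proof of (1).

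Finally, the Toeplitz tuple is essentially normal with essential spectrum $\Phi(\partial\mathbb B_n)$ by \cite{Cob}. Decreasing the coefficient $4p^2$ to $0$ joins it to $(M_{z_1},\dots,M_{z_n})$ through Fredholm tuples. Hence its index is $1$.
\end{proof}

For $n=3$ the components of $\Phi$ are the symbols \eqref{eq:triple}.

\section{Proof of Proposition \ref{key}}

We first enlarge the sheaf of holomorphic functions. The construction is modelled on Colombeau's generalized functions \cite{Col} and Robinson's asymptotic numbers \cite{Ro}.

Fix a free ultrafilter $\omega$ on the positive integers. A sequence $a_m\geq0$ is \emph{moderate} if $\lim_\omega a_m^{1/m}<\infty$, and \emph{negligible} if this limit is $0$. Let $E$ be a Banach space. A sequence of smooth functions $f_m:U\to E$ is called moderate (negligible) if $\|f_m\|_{C^r(Y)}$ is moderate (negligible) for every $r$ and every compact $Y\subset U$.

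By partitions of unity, the moderate sequences modulo the negligible ones form a fine sheaf $\mathcal E^\#(E)$. Differential operators act on it termwise, and we define forms with coefficients in $\mathcal E^\#(E)$ in the obvious way. Let $\cO^\#(E)$ be the kernel of $\db$ in $\mathcal E^\#(E)$. Then $\cO^\#=\cO^\#(\C)$ is a sheaf of $\cO$-algebras. Let $K^\#$ be the complex of sheaves $\cO^\#(E_j)$, and let $\cH_k^\#$ be its homology sheaves. Sections over a compact set are germs of sections along that set.

\begin{lem}\label{basic}
(1) The Dolbeault complex of $\mathcal E^\#(E)$ is a resolution of $\cO^\#(E)$. Sections of $\cO^\#(E)$ are locally represented by sequences of holomorphic functions. If $P$ is compact and convex, then $H^i(P,\cO^\#(E))=0$ for $i\geq1$.

(2) A section of $\cO^\#(E)$ over a connected open set is zero if one of its germs is zero.

(3) The stalks of $\cO^\#$ are integral domains.

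(4) The sheaf $\cO^\#$ is flat over $\cO$, and $\cH_k^\#=\cH_k\otimes_{\cO}\cO^\#$ on $F(K)$.
\end{lem}
\begin{proof}
(1) Let $U'\Subset U$ be convex open sets. The Koppelman formula gives integral operators $R$, continuous from smooth forms on $U$ to smooth forms on $U'$, such that $f=\db Rf+R\db f$ in positive degrees and $f-R\db f$ is holomorphic in degree $0$. Their kernels are scalar, so they act on $E$-valued forms. By continuity they preserve moderate and negligible sequences. All three assertions follow.

(2) Let $f_m$ be a moderate sequence of holomorphic functions on a ball. If it is negligible on a smaller ball, then it is negligible on every compact subset, by the two-constants theorem and the Cauchy estimates. So the set of points where the germ vanishes is open and closed.

(3) Represent a nonzero germ at $x$ by holomorphic functions $f_m$ on $B(x,4r)$, and put $B=B(x,r)$. There are $c,C>0$ such that, for all $m$ in some member of $\omega$, we have $|f_m|\le C^m$ on $B(x,3r)$ and $|f_m(z_m)|\geq c^m$ at some $z_m\in B$. The function $u_m=m^{-1}\log|f_m|-\log C$ is subharmonic and nonpositive on $B(x,3r)$. Hence
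$$\int_Bu_m\geq\int_{B(z_m,2r)}u_m\geq \operatorname{Vol}(B(0,2r))\log(c/C).$$
Thus $m^{-1}\int_B\log|f_m|$ is bounded below for these $m$. This property passes to the product of two sequences, and it prevents the product from being negligible on $B$. By (2), the germ of the product is nonzero.

(4) Let $\cO_x(E')\xrightarrow{a}\cO_x(E)\xrightarrow{b}\cO_x(E'')$ be exact, where $a$ and $b$ are holomorphic operator functions. Assume that for each small ball $B$ about $x$, the space $Y$ of functions in $H^\infty(B,E'')$ whose germs lie in the image of $b$ is closed. This holds if $E''$ is finite dimensional, by Cartan's theorem on the closedness of submodules. It also holds if the exact sequence continues one step to the right. We claim that the sequence remains exact with $\cO^\#$ in place of $\cO$.

Let $B_j\subset B$ be balls shrinking to $x$. Then $Y$ is the union of the projections of the Banach spaces
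$$\{(y,s)\in Y\times H^\infty(B_j,E):\ bs=y\text{ on }B_j\}.$$
By the Baire and open mapping theorems, one of these projections is surjective. So for $y\in Y$ we can solve $bs=y$ on a fixed smaller ball, with $\|s\|\le C\|y\|$. The same argument applies to $a$ and the kernel of $b$ in $H^\infty(B,E)$.

Now let $f_m$ be holomorphic and moderate, with $bf_m$ negligible. Near $x$ we have $bf_m=bs_m$ with $s_m$ negligible, and then $f_m-s_m=at_m$ with $t_m$ moderate. This proves the claim.

Applied to finite free resolutions, the claim gives flatness. Applied to the mapping cone of a local model $L\to K$, it shows that $L\otimes\cO^\#\to K^\#$ is a quasi-isomorphism. Together these give the formula for $\cH_k^\#$.
\end{proof}

The next lemma is the analogue of a classical vanishing theorem for Hartogs figures; compare \cite{AG}.

\begin{lem}\label{hartogs}
If $(G,P)$ is a Hartogs figure of order $p$, then restriction is an isomorphism $\Gamma(P,\cO^\#(E))\to\Gamma(G,\cO^\#(E))$, and $H^i(G,\cO^\#(E))=0$ for $1\le i\le p-1$.
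\end{lem}
\begin{proof}
We may use the standard figure, with coordinates $(\zeta,w)$. Restriction of forms from $P$ to $G$ is surjective. By Lemma \ref{basic}(1) and the long exact sequence, it suffices to show that the complex of forms on $P$ that vanish near $G$ is exact in degrees $i\le p$.

Let $f$ be a closed $(0,i)$-form in this complex. Using cutoff functions, represent it by forms on $\C^p\times D$, where $D$ is a convex neighborhood of $Q$. We can arrange that they all vanish for $\zeta$ outside a fixed compact subset of $\Delta^p$, and for $w$ in a fixed neighborhood of $w_0$.

Let $R_j$ be contraction with $\partial/\partial\bar\zeta_j$ followed by the Cauchy transform in $\zeta_j$. Then $\db R_j+R_j\db=I$ on forms with compact support in $\zeta_j$. Put $f_0=f$. Given $f_{j-1}$, choose $\chi_j(\zeta_j)\in C_c^\infty(\Delta)$ equal to $1$ near its support, and write
$$f_{j-1}=\db(\chi_jR_jf_{j-1})+f_j,\qquad f_j=-\db\chi_j\wedge R_jf_{j-1}.$$
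The forms $\chi_jR_jf_{j-1}$ and $f_j$ have the same kind of support as $f$. Moreover $f_j$ is closed and divisible by $d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_j$. If $i<p$, it follows that $f_p=0$.

If $i=p$, then $f_p=u\,d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_p$ with $\db_wu=0$. For each $r$, the map $w\mapsto u(\cdot,w)$ is a section of $\cO^\#(C^r(\bar\Delta^p,E))$ over $D$ which vanishes near $w_0$. By Lemma \ref{basic}(2), $u=0$. So $f$ is exact in both cases.
\end{proof}

The following lemma is the reason for introducing $\cO^\#$. The proof is Siegel's method of auxiliary functions \cite{Sie}. We call a coherent sheaf \emph{torsion} if its support is nowhere dense.

\begin{lem}\label{siegel}
Let $\mathcal T$ be a torsion coherent sheaf near a compact set $G\subset\C^n$. Then some nonzero $g\in\Gamma(\C^n,\cO^\#)$ annihilates $\mathcal T\otimes\cO^\#$ near $G$.
\end{lem}
\begin{proof}
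Near each point of $G$, in suitable affine coordinates $(z',z_n)$ centered there, $\mathcal T$ is annihilated by a Weierstrass polynomial $h$, of degree $d$ say. On a suitable polydisk, every bounded holomorphic function $g$ has a unique decomposition
$$g=hv+\sum_{i<d}r_i(z')z_n^i,\qquad \|v\|_\infty,\ \|r_i\|_\infty\le C\|g\|_\infty .$$
Choose finitely many such polydisks whose concentric halves cover $G$.

Requiring all the remainders $r_i$ to vanish to order $\mu$ at the centers imposes at most $C'\mu^{n-1}$ linear conditions on $g$. The polynomials of degree at most $m$ form a space of dimension greater than $m^n/n!$. So for a fixed small $c>0$ there is a nonzero polynomial $g_m$ of degree at most $m$ which satisfies these conditions with
$$\mu=\mu_m=\lfloor c\,m^{n/(n-1)}\rfloor .$$
Normalize $g_m$ so that its largest coefficient has modulus $1$. Then the sequence $(g_m)$ is moderate, and $\sup|g_m|\geq1$ on the unit torus. Hence it defines a nonzero section $g$.

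On each half polydisk the quotients $v_m$ are moderate. By the Schwarz lemma the remainders there are at most $C_1^m2^{-\mu_m}$, which is negligible because $\mu_m/m\to\infty$. Thus $g\in h\,\cO^\#$ on each half polydisk.
\end{proof}

We shall use Siu's extension theorem \cite{Siu1}, \cite[Chapter 7]{Siu2} in the following form.

\medskip
\noindent\emph{Let $p\geq2$ and $0<a<b$, let $D\subset\C^{n-p}$ be a domain, and let $D_0\subset D$ be open and nonempty. Every reflexive coherent sheaf on}
$$\bigl(((b\Delta)^p\setminus(a\bar\Delta)^p)\times D\bigr)\cup\bigl((b\Delta)^p\times D_0\bigr)$$
\emph{is the restriction of a coherent sheaf on $(b\Delta)^p\times D$.}
\medskip

Siu's hypothesis is the gap sheaf condition $\mathcal F=\mathcal F^{[n-p]}$, which reflexive sheaves satisfy when $p\geq 2$.

\begin{lem}\label{theta}
Let $(G,P)$ be a Hartogs figure of order $p$ with $G\subset F(K)$. If $p\geq2$ or $j=\ell$, then near $G$ there is a morphism $\theta_j:\cH_j\to\cO^{b_j(G)}$ whose kernel and cokernel are torsion.
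\end{lem}
\begin{proof}
Work on a small connected neighborhood of $G$, and fix a generic point $z$ in it. It suffices to find a morphism that is an isomorphism at $z$.

If $j=\ell$, then $\cH_\ell\subset\cO(E_\ell)$. In this case use a bounded linear map $E_\ell\to\C^{b_\ell(G)}$ that is bijective on $\ker d_\ell(z)$.

If $p\geq2$, the reflexive sheaf $\mathcal{H}om(\cH_j,\cO)$ extends coherently to a Stein neighborhood of $P$. By Cartan's Theorem A it has $b_j(G)$ sections that form a basis at $z$. Take these as the components of $\theta_j$.
\end{proof}

We can now count the cycles on $P$. By Lemma \ref{basic}(2) and (3), the ring $A=\Gamma(P,\cO^\#)$ is an integral domain. Let $\F$ be its field of fractions. For an $A$-module $M$ write $M_\F=M\otimes_A\F$, and recall that this functor is exact.

\begin{prop}\label{rank}
Let $(G,P)$ be a Hartogs figure of order $p$, with $P\subset W$ and $G\subset F(K)$. Suppose either that $k=\ell$, or that $\ell+1-p\le k<\ell$ and $b_\ell(G)=0$. Then restriction to $G$, followed by $\theta_k$, induces an isomorphism
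$$H_k\bigl(\Gamma(P,K^\#)\bigr)_\F\longrightarrow\F^{\,b_k(G)}.$$
\end{prop}
\begin{proof}
In the second case $p\geq2$, so in both cases $\theta_j$ exists for all $j\geq k$. By Lemmas \ref{basic}(4) and \ref{siegel}, a nonzero element of $A$ annihilates the kernel and cokernel of $\theta_j:\cH_j^\#\to(\cO^\#)^{b_j(G)}$ on $G$. Hence $\theta_j$ induces isomorphisms on $H^i(G,\cdot)_\F$ for all $i$. By Lemma \ref{hartogs}, for $j\geq k$,
\begin{equation}\label{eq:coh}
H^0(G,\cH_j^\#)_\F=\F^{\,b_j(G)},\qquad H^i(G,\cH_j^\#)_\F=0\quad(1\le i\le p-1).
\end{equation}
If $b_\ell(G)=0$, then $H^i(G,\cH_\ell^\#)_\F=0$ for all $i$.

Place $\cO^\#(E_j)$ in cohomological degree $-j$. We compute the hypercohomology $\mathbb H^{-k}(G,K^\#)$ by its two spectral sequences.

The first has the terms $H^i(G,\cO^\#(E_j))$ in total degree $i-j$. By Lemma \ref{hartogs}, a nonzero term with $i>0$ has $i\geq p$, so its total degree is at least $p-\ell\geq1-k$. Therefore
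$$\mathbb H^{-k}(G,K^\#)=H_k\bigl(\Gamma(G,K^\#)\bigr)=H_k\bigl(\Gamma(P,K^\#)\bigr).$$

The second has the terms $H^i(G,\cH_j^\#)$. Those of total degree $-k$ are $H^0(G,\cH_k^\#)$ and the groups $H^{j-k}(G,\cH_j^\#)$ with $j>k$. The differentials leaving $H^0(G,\cH_k^\#)$ take values in subquotients of the groups $H^{j-k+1}(G,\cH_j^\#)$ with $j>k$. For $k<j<\ell$ we have
$$1\le j-k<j-k+1\le\ell-k\le p-1,$$
so both kinds of groups vanish over $\F$ by \eqref{eq:coh}. For $j=\ell>k$ they vanish over $\F$ because $b_\ell(G)=0$. Thus $\mathbb H^{-k}(G,K^\#)_\F=H^0(G,\cH_k^\#)_\F$, and \eqref{eq:coh} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Replacing $K$ by $K^*$ if necessary, we may assume that $k\geq\ell+1-p$.

Suppose first that $k=\ell$, or that $b_\ell(G_0)=b_\ell(G_1)=0$. Then Proposition \ref{rank} applies to both figures. Put $b=b_k(G_0)$, which we may assume is positive. On some neighborhood $N$ of $P_0$ there are $k$-cycles $s_1,\dots,s_b$ of $K^\#$ such that
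$$\theta_k[s_i]=g\,e_i\quad\text{near }G_0,$$
where $e_1,\dots,e_b$ is the standard basis and $0\neq g\in\Gamma(P_0,\cO^\#)$.

Let $U$ be the component of $N\cap F(K)$ that contains $G_0$. By hypothesis, $U$ meets $P_1$. Let $U'\subset U$ be the set where $\cH_k$ is locally free. It is the complement of a proper analytic subset, so it is connected and dense in $U$. On $U'$ the sheaf $\cH_k^\#$ is locally free of rank $b$ over $\cO^\#$. Consider the section
$$\sigma=[s_1]\wedge\dots\wedge[s_b]$$
of its top exterior power. Near $G_0$ it is mapped by $\det\theta_k$ to $g^b\neq0$. By Lemma \ref{basic}(2), every germ of $\sigma$ on $U'$ is nonzero.

Assume that $b>b_k(G_1)$. Then Proposition \ref{rank}, applied to $(G_1,P_1)$, shows that the classes of the $s_i$ are linearly dependent over $\Gamma(P_1,\cO^\#)$. So on a connected neighborhood $N_1$ of $P_1$, some combination $\sum a_is_i$ is a boundary, with $a_1\neq0$, say. At a point of $U'\cap N_1$ this gives $a_1\sigma=0$, although both germs are nonzero. This contradicts Lemma \ref{basic}(3). Hence $b\le b_k(G_1)$.

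It remains to treat $k<\ell$ in general. Choose points $z_i\in G_i$ and a bounded linear map $\phi:E_\ell\to\C^r$ that is injective on both spaces $\ker d_\ell(z_i)$. Define $K'$ by replacing $E_{\ell-1}$ with $E_{\ell-1}\oplus\C^r$, replacing $d_\ell$ with $(d_\ell,\phi)$, and extending $d_{\ell-1}$ by zero. Then $F(K')=F(K)$, and on both $G_0$ and $G_1$ we have
$$b'_\ell=0,\qquad b'_{\ell-1}=b_{\ell-1}+r-b_\ell,\qquad b'_j=b_j\quad(j\le\ell-2).$$
The case already proved, applied to $K'$, gives the result for $k\le\ell-2$. For $k=\ell-1$, add the inequality for $b'_{\ell-1}$ to the inequality $b_\ell(G_0)\le b_\ell(G_1)$.
\end{proof}

\section{Further discussion}

\subsection{Bergman spaces of harmonic fields}
Let $\Omega\subset\C^n$ be a bounded open set. In $L^2_{0,k}(\Omega)$, let $Z^k$ be the space of $\db$-closed forms, and let $B^k$ be the closure of the image under $\db$ of the compactly supported smooth forms. Both are submodules, so the quotient
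$$\mathcal A^k(\Omega)=Z^k\ominus B^k=\{u\in L^2_{0,k}(\Omega):\ \db u=0,\ \vartheta u=0\}$$
is a Hilbert module. Here $\vartheta$ is the formal adjoint of $\db$, and no boundary condition is imposed. For $k=0$ this is the Bergman space. The proof below combines standard $L^2$ estimates with the minimal and maximal boundary conditions of \cite{BL}.

\begin{thm}\label{exist}
Let $0\le q\le k\le n-q$, and suppose that one of the following holds.

(a) $\partial\Omega$ is smooth, and its Levi form has at least $n-1-q$ positive eigenvalues at each point.

(b) $\Omega=\{\rho<0\}$, where $\rho$ is continuous near $\overline\Omega$ and, for some $c>0$, the function $\rho-c|z|^2$ is subharmonic on every complex affine $(q+1)$-plane.

Then $\mathcal A^k(\Omega)$ is essentially normal, with essential spectrum contained in $\partial\Omega$. On $\Omega$ we have $b_k=1$ and $b_j=0$ for $j\neq k$. Outside $\overline\Omega$ all the $b_j$ vanish.
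\end{thm}
\begin{proof}
We first check that for every $j>q$ the maximal operator $\db$ has the following property.
\begin{enumerate}
\item[$(*)$] Its range in $L^2_{0,j}$ is closed and has finite codimension in $Z^j$. If a bounded sequence $f_\nu$ in this range tends to $0$ in $L^2_{loc}(\Omega)$, then the minimal solutions of $\db v=f_\nu$ tend to $0$ in norm.
\end{enumerate}
In case (a), condition $Z(j)$ holds. So the cohomology is finite dimensional and the minimal solution operator is compact \cite{Hor,FK}, which gives $(*)$.

In case (b) we argue as in \cite{Ho}. The mollifications $\rho_\delta\geq\rho$ have smoothly bounded sublevel sets $\{\rho_\delta<-t\}$, with $t>0$, that exhaust $\Omega$. On these sets the boundary term in the Morrey--Kohn--H\"ormander identity for $(0,j)$-forms is nonnegative. For $M>0$, the weight $|z|^2+e^{M\rho_\delta}$ is bounded there independently of $M$ and $\delta$. Any $j$ eigenvalues of its complex Hessian have sum at least $1+cMe^{M\rho}$. Taking weak limits of H\"ormander's solutions, we solve $\db v=f$ for every $f\in Z^j$ with
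$$\|v\|^2\le C\int_\Omega\frac{|f|^2}{1+cMe^{M\rho}}\le\frac{C'}{M}\|f\|^2+C\int_{\{\rho\le-1/M\}}|f|^2 .$$
The constants do not depend on $M$, so $(*)$ follows.

The Hodge star and conjugation turn $\vartheta$ on $(0,k)$-forms into $\pm\db$ on $(0,n-k)$-forms. Since $k+1$ and $n-k+1$ both exceed $q$, property $(*)$ applies to both $\db$ and $\vartheta$ acting on $(0,k)$-forms.

Let $u_\nu\to0$ weakly in $\mathcal A^k(\Omega)$, and let $\varphi\in C^\infty(\C^n)$. The coefficients of $u_\nu$ are harmonic, so $u_\nu\to0$ locally uniformly. By $(*)$, the minimal solutions of
$$\db v_\nu=\db(\varphi u_\nu),\qquad \vartheta v'_\nu=\vartheta(\varphi u_\nu)$$
tend to $0$ in norm. Minimality gives $\vartheta v_\nu=0$ and $\db v_\nu'=0$, so $\varphi u_\nu-v_\nu-v'_\nu\in\mathcal A^k(\Omega)$. Thus the Hankel operators with smooth symbols are compact. Compression therefore defines a $*$-homomorphism from $C(\overline\Omega)$ to the Calkin algebra, and it vanishes on $C_c(\Omega)$. This proves the first assertion.

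To compute the homology, let $C^j$ be the domain in $L^2_{0,j}$ of the minimal operator $\db$ when $j<k$, and of the maximal operator when $j\geq k$. These form a complex of $\C[z_1,\dots,z_n]$-modules. By $(*)$ and the duality between the minimal and maximal complexes, all its differentials have closed range. For the same reason its cohomology is finite dimensional except in degree $k$, where it is $Z^k/B^k$.

Form the double complex $C^\bullet\otimes\Lambda(e_1,\dots,e_n)$, with each $e_i$ in degree $-1$. Its total differential is $\nabla=\db+\iota$, where $\iota$ is contraction with $z-\lambda$. For $\lambda$ outside a finite set, the finite dimensional cohomology modules have exact Koszul complexes. For such $\lambda$, the total cohomology in degree $k-i$ is the $i$-th Koszul homology of $\mathcal A^k(\Omega)$ at $\lambda$.

Away from $\lambda$, put
$$s=|z-\lambda|^{-2}\sum_i\overline{(z_i-\lambda_i)}\,e_i,\qquad \beta=s\wedge(1+\db s)^{-1}.$$
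This is the Bochner--Martinelli form, and $\nabla\beta=1$. Multiplication by $\beta$ contracts the subcomplex of elements that vanish near $\lambda$. So the total cohomology vanishes if $\lambda\notin\overline\Omega$. If $\lambda\in\Omega$, it can be computed from germs at $\lambda$. By the Dolbeault lemma it is then the Koszul homology of $\cO_\lambda$, which is $\C$ in degree $0$.
\end{proof}

\begin{cor}\label{sharp}
Let $1\le k\le n-1$ and $q=\min(k,n-k)$. There is an essentially normal commuting $n$-tuple for which $b_k$ and the index jump across a compact $C^1$ hypersurface, neither side of which is $(q-1)$-pseudoconvex near any point.
\end{cor}
\begin{proof}
Let $\mathcal C$ be the convex set of Hermitian forms for which any $q+1$ eigenvalues have sum greater than $1$. Let $\mathcal R_0$ consist of the smooth real functions $\rho$ on $\{|z|\le2\}$ whose complex Hessian lies in $\mathcal C$ and whose $C^1$ distance from $|z|^2-1$ is less than $1/4$. Let $\mathcal R$ be its closure in $C^1$. Each $\rho\in\mathcal R$ satisfies (b), and its zero set is a $C^1$ radial graph over the sphere.

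Let $\rho\in\mathcal R_0$, let $\rho(x)=0$, and let $H\in\mathcal C$. We claim that an arbitrarily $C^1$-small change within $\mathcal R_0$ makes the Hessian at $x$ equal to $H$, and preserves $\rho(x)$ and $d\rho(x)$. First add
$$-M\delta^{2q+2}(|z-x|^2+\delta^2)^{-q}.$$
Any $q+1$ eigenvalues of the Hessian of this function have positive sum. Its $C^1$ norm is $O(M\delta)$, and its Hessian at $x$ is $MqI$. For large $M$ the sum therefore has the form
$$\re\pi(z)+L(z-x)+o(|z-x|^2),$$
where $\pi$ is a holomorphic polynomial and $L-H$ is positive definite. On a small ball $B(x,r)$, take its regularized maximum with $\re\pi(z)+H(z-x)+\eta r^2$, where $\eta>0$ is small. This changes nothing near the boundary of the ball, and it keeps the Hessian in $\mathcal C$. Adding a small constant proves the claim.

Apply the claim with $H=I$. Apply it also with a form that has the eigenvalue $-1$ on a $q$-dimensional subspace of the complex tangent space, and $q+2$ on its orthogonal complement. Lemma \ref{levi}, used for $\rho$ and for $-\rho$, gives small figures of order $q$ on either side. The Baire argument of Corollary \ref{generic}, carried out in $\mathcal R$, now produces the hypersurface. Theorem \ref{exist} produces the tuple.
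\end{proof}

\subsection{K-homology classes of Hilbert modules}
The boundary of $\Omega_n$ is a sphere, so the index identifies $K_1(\partial\Omega_n)$ with $\mathbb Z$. Each class is represented by an essentially normal tuple \cite{BDF2}. By Theorem \ref{example}, only the zero class is represented by a Hilbert module. On the unit sphere every class is so represented, by sums of copies of $H^2(\partial\mathbb B_n)$ or of $L^2(\partial\mathbb B_n)/H^2(\partial\mathbb B_n)$. Thus realizability is not invariant under isotopy of the hypersurface, even though the class remains analytic throughout.

By \eqref{eq:omega}, the Levi form of $\Omega_n$ has at least $n-2-\lfloor n/2\rfloor$ positive eigenvalues everywhere. Theorems \ref{example} and \ref{exist} therefore determine exactly how many positive eigenvalues guarantee a Hilbert module.

\begin{cor}
For $0\le q\le n-1$, consider the smoothly bounded domains $\Omega\Subset\C^n$ whose Levi form has at least $n-1-q$ positive eigenvalues at each point. The following are equivalent.

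(1) For each such $\Omega$, some commuting Banach space tuple has essential spectrum in $\partial\Omega$ and nonzero index on $\Omega$.

(2) For each such $\Omega$, some essentially normal Hilbert module has essential spectrum in $\partial\Omega$ and index $\pm1$ on $\Omega$.

(3) $2q\le n$.
\end{cor}

We have not determined all the spectral pictures of commuting tuples, and several questions remain.

First, Theorem \ref{main} yields $q$-pseudoconvexity in the sense of Hartogs figures, while Theorem \ref{exist} assumes more. Does every bounded $1$-pseudoconvex domain in $\C^3$ carry a commuting triple of nonzero index with essential spectrum in its boundary?

Second, our results concern the ranks of the homology sheaves. One can ask whether their multiplicities along a $d$-dimensional variety obey a similar condition, with $\lfloor d/2\rfloor$ in place of $\lfloor n/2\rfloor$. No such obstruction can affect the quotient modules of \cite{DW}, whose varieties are Stein.

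Finally, the class of a Hilbert module must be analytic, and its Betti numbers must satisfy all the inequalities of Proposition \ref{key}. It would be interesting to know what further conditions are needed to characterize the subset of $K_1(X)$ realized by Hilbert modules.

\begin{thebibliography}{99}

\bibitem{AG} A. Andreotti and H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem{Ar} W. Arveson, \emph{$p$-summable commutators in dimension $d$}, J. Operator Theory 54 (2005), 101--117.

\bibitem{BDT} P. Baum, R. G. Douglas and M. E. Taylor, \emph{Cycles and relative cycles in analytic K-homology}, J. Differential Geom. 30 (1989), 761--804.

\bibitem{BDF1} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. 345, Springer, 1973, 58--128.

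\bibitem{BDF2} L. G. Brown, R. G. Douglas and P. A. Fillmore, \emph{Extensions of $C^*$-algebras and K-homology}, Ann. of Math. 105 (1977), 265--324.

\bibitem{BD} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, arXiv:2611.37464.

\bibitem{BL} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992), 88--132.

\bibitem{Cob} L. A. Coburn, \emph{Singular integral operators and Toeplitz operators on odd spheres}, Indiana Univ. Math. J. 23 (1973), 433--439.

\bibitem{Col} J.-F. Colombeau, \emph{New Generalized Functions and Multiplication of Distributions}, North-Holland, 1984.

\bibitem{Cu} R. E. Curto, \emph{Fredholm and invertible $n$-tuples of operators. The deformation problem}, Trans. Amer. Math. Soc. 266 (1981), 129--159.

\bibitem{DFT1} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson--Douglas theorem}, arXiv:2611.41335.

\bibitem{DFT2} L. Ding, X. Fang and X. Tang, \emph{Essential normality and Schatten estimates for polynomial submodules of the Drury--Arveson shift}, arXiv:2612.05981.

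\bibitem{Do} R. G. Douglas, \emph{A new kind of index theorem}, in: Analysis, Geometry and Topology of Elliptic Operators, World Scientific, 2006, 369--382.

\bibitem{DW} R. G. Douglas and K. Wang, \emph{A harmonic analysis approach to essential normality of principal submodules}, J. Funct. Anal. 261 (2011), 3155--3180.

\bibitem{EP} J. Eschmeier and M. Putinar, \emph{Spectral Decompositions and Analytic Sheaves}, Oxford University Press, 1996.

\bibitem{FK} G. B. Folland and J. J. Kohn, \emph{The Neumann Problem for the Cauchy--Riemann Complex}, Princeton University Press, 1972.

\bibitem{GW} K. Guo and K. Wang, \emph{Essentially normal Hilbert modules and K-homology}, Math. Ann. 340 (2008), 907--934.

\bibitem{Ho} L.-H. Ho, \emph{$\db$-problem on weakly $q$-convex domains}, Math. Ann. 290 (1991), 3--18.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. 113 (1965), 89--152.

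\bibitem{Le} R. N. Levy, \emph{Algebraic and topological K-functors of commuting $n$-tuple of operators}, J. Operator Theory 21 (1989), 219--253.

\bibitem{Ro} A. Robinson, \emph{Function theory on some nonarchimedean fields}, Amer. Math. Monthly 80 (1973), no. 6, part II, 87--109.

\bibitem{Sie} C. L. Siegel, \emph{Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen (1955), 71--77.

\bibitem{Siu1} Y.-T. Siu, \emph{A Hartogs type extension theorem for coherent analytic sheaves}, Ann. of Math. 93 (1971), 166--188.

\bibitem{Siu2} Y.-T. Siu, \emph{Techniques of Extension of Analytic Objects}, Marcel Dekker, 1974.

\bibitem{Sl1} Z. S{\l}odkowski, \emph{Analytic set-valued functions and spectra}, Math. Ann. 256 (1981), 363--386.

\bibitem{Sl2} Z. S{\l}odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. 115 (1986), 105--130.

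\end{thebibliography}

\end{document}
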